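# Wall-crossing for weighted Gromov–Witten invariants of Deligne–Mumford stacks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bayer and Manin constructed moduli stacks of weighted stable maps to a projective variety, with virtual fundamental classes that are preserved under reduction of weights. We extend their theory to every smooth proper tame Deligne–Mumford stack with projective coarse space, in all genera and for all weights in $[0,1]$. Orbifold points may collide with each other, or with nodes, whether or not their monodromies commute.

Invariance under reduction is replaced by a wall-crossing formula. Its corrections are local, and hypergeometric for smooth points with commuting monodromies. We determine the orbifolds whose primary invariants are the same for all positive weights.

## §0. Introduction: weights and orbifold points

**0.1. Weighted stable maps.** Let $V$ be a projective variety over an algebraically closed field $k$. Fix a genus $g$, a curve class $\beta$, a non-empty finite set $S$ and weights $\mathcal A\colon S\to\mathbb Q\cap[0,1]$. Write $\mathcal A(J)=\sum_{i\in J}\mathcal A(i)$. We always assume that $\beta\neq0$ or $2g-2+\mathcal A(S)>0$.

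Extending Hassett's definition [Has], a map $f\colon(C,s_i)\to V$ from a connected nodal curve is called *$\mathcal A$-stable* if

(i) the total weight is at most 1 at each smooth point, and 0 at each node;

(ii) $\omega_C(\sum\mathcal A(i)s_i)$ has positive degree on every contracted component.

Say that $\beta$ is *bounded by the characteristic* if $\operatorname{char}k$ is zero or exceeds the degree of $\beta$ in some projective embedding. In this case Bayer and Manin proved that $\mathcal A$-stable maps form a proper Deligne–Mumford stack $\overline{\mathcal M}_{g,\mathcal A}(V,\beta)$. For smooth $V$ they constructed virtual fundamental classes with six properties [BM, Theorems 1.1.4 and 4.1.1]. The sixth says that reduction of weights preserves the virtual class. Hence primary invariants, those without descendants, do not depend on $\mathcal A$.

Alexeev and Guy [AG] independently constructed these stacks. They showed that the stacks are proper with finite diagonal in every characteristic, and computed the wall-crossing for descendants.

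**0.2. Stacks as targets.** From now on, $V$ is the coarse space of a smooth, connected, proper, tame Deligne–Mumford stack $\mathcal V$. When all weights are 1, the moduli spaces of maps to $\mathcal V$ are those of Abramovich and Vistoli [AV], with the virtual classes of [AGV].

For smaller weights one must say what happens when orbifold points collide. Bayer and Cadman [BC] did this for genus zero maps to $[\mathbb C^N/\mu_r]$, and computed how the obstruction bundle changes across a wall. Olsson and Webb [OW1, OW2] constructed moduli spaces for arbitrary tame targets and positive weights. Their domain curves have abelian stabilizers, so markings can meet only if their monodromies commute. We know of no earlier comparison of virtual classes for general $\mathcal V$, even with abelian stabilizers.

We keep (i) and (ii) unchanged on the coarse curve, and allow the stack above it to have any reduced smoothable singularity at the markings.

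**0.3. Wall-crossing.** Let $\mathcal I$ be the rigidified cyclotomic inertia stack of $\mathcal V$. An *insertion* is an element $\gamma\in A^*(\mathcal I)[z]$, where $z$ stands for the cotangent class at the marking.

**0.3.1. Theorem.** *Let $\mathcal V,g,\beta,\mathcal A$ be as above.*

*(a) There is a proper stack $\overline{\mathcal M}_{g,\mathcal A}(\mathcal V,\beta)$ with finite diagonal, carrying a virtual fundamental class. For weights 1 these are the stack and class of [AV, AGV]. For $\mathcal V=V$ they are those of [BM].*

*(b) The descendant Gromov–Witten classes for the weights $\mathcal A$ are a sum over graphs of ordinary Gromov–Witten classes. The corrections at tails and edges are defined by maps of genus zero and class zero, and do not depend on $g$, $\beta$ or $\mathcal A$. For positive weights this gives*
$$\langle\gamma_i:i\in S\rangle_{g,\mathcal A,\beta}=\sum_\lambda\langle\theta_J:J\in\lambda\rangle_{g,\beta}.\tag{0.1}$$
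*Here $\lambda$ runs over the partitions of $S$ into blocks $J$ with $\mathcal A(J)\le1$, and the insertion $\theta_J$ depends only on the $\gamma_i$ with $i\in J$.*

*(c) The part of $\theta_J$ coming from commuting monodromies is given by the closed formula of proposition 4.2.1.*

*(d) Suppose $\mathcal V$ has trivial generic stabilizer. Its primary invariants are the same for all positive weights if and only if every non-trivial stabilizer has order two and acts on the tangent space as a reflection.*

The statements about stacks and Chow classes need no bound on $\beta$. We take numerical invariants only when $\beta$ is bounded by the characteristic.

**0.4. Plan of this paper.** In §1 we construct the moduli spaces. Limits are obtained by normalization, as for the branchvarieties of Alexeev and Knutson [AK]. Deopurkar [Deo] used singular covers with colliding branch points to compactify Hurwitz spaces.

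In §2 we construct the virtual classes and establish the counterparts of the first five properties of [BM].

In §3 we prove the formula that replaces the sixth. We use a deformation to the normal cone, which is a form of Zhou's master space for light markings [Zh1]. Formula (0.1) has the same shape as the wall-crossing for quasimaps to GIT quotients [CCK, Zh2], but no presentation of $\mathcal V$ as a quotient is used.

In §4 we evaluate the corrections and draw consequences. The hypergeometric product found there is known for $[\mathbb C^N/\mu_r]$ from [BC] and [CCIT].

**0.5. Conventions.** Finite groups have order invertible in $k$. We fix compatible roots of unity $\zeta^a$, and identify embeddings $\mu_r\to G$ with elements of order $r$. The stack $\mathcal I$ parameterizes $\mu_r$-gerbes with a representable map to $\mathcal V$. It is smooth and proper, with a locally constant function $r$ and an involution $\iota$ inverting the band. The results we use from [AGV] depend only on tameness.

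Chow groups are those of [Kre], with rational coefficients. On a stack locally of finite type, a class is a compatible system of classes on the open substacks of finite type. We use virtual and l.c.i. pull-backs [Man], and push-forward along proper morphisms of Deligne–Mumford type [BS, Appendix B], with their usual compatibilities.

## §1. Geometry of the moduli spaces

### 1.1. The moduli problem

**1.1.1. Definition.** An *orbicurve* over a scheme $T$ is a proper, flat, finitely presented, tame Deligne–Mumford stack $\pi\colon\mathcal C\to T$ such that

1. the geometric fibers are reduced and have trivial generic stabilizers;
2. the coarse space $C\to T$ is a nodal curve, possibly disconnected.

A *marking of order $r$* is a representable $T$-morphism $\Sigma\to\mathcal C$ from a $\mu_r$-gerbe over $T$.

A marking induces a section of $C$. Isomorphisms of orbicurves have no non-trivial 2-automorphisms [AV, Lemma 4.2.3], so $S$-marked orbicurves form a stack $\mathfrak U_S$. It maps to the stack $\mathfrak M_S$ of nodal curves with arbitrary sections $s_i$, $i\in S$.

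Call a marking *standard* if it is étale locally $B\mu_r\subset[\mathbb A^1/\mu_r]$, with the standard action. Let $\mathfrak N^\circ_S\subset\mathfrak U_S$ be the open substack of smooth orbicurves whose markings are standard, disjoint, and contain all stacky points.

**1.1.2. Definition.** Let $\mathfrak N_S$ be the closure of $\mathfrak N_S^\circ$, with its reduced structure. Its objects are called *smoothable*.

**1.1.3. Definition.** Let $\mathfrak K_S$ be the stack of smoothable $S$-marked orbicurves with a representable morphism $f\colon\mathcal C\to\mathcal V$. Passing to coarse spaces gives a morphism
$$p\colon\mathfrak K_S\to\mathfrak M_S(V)$$
to the stack of objects of $\mathfrak M_S$ with a map to $V$. We put
$$\overline{\mathcal M}_{g,\mathcal A}(\mathcal V,\beta)=p^{-1}\,\overline{\mathcal M}_{g,\mathcal A}(V,\beta).$$

Composing $f$ with the markings gives evaluation maps $\mathrm{ev}_i\colon\mathfrak K_S\to\mathcal I$.

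**1.1.4. Theorem.** *The stack $\mathfrak K_S$ is algebraic, and $p$ is proper and of Deligne–Mumford type. Hence $\overline{\mathcal M}_{g,\mathcal A}(\mathcal V,\beta)$ is proper with finite diagonal, and is Deligne–Mumford if $\beta$ is bounded by the characteristic. For weights 1 it is the stack $\overline{\mathcal M}_{g,S}(\mathcal V,\beta)$ of balanced twisted stable maps. For $\mathcal V=V$ it is the stack of [BM].*

The proof occupies the rest of this section.

### 1.2. The stack of orbicurves

We use three known facts.

(F1) Let $\mathcal C$ and $\mathcal Y$ be separated Deligne–Mumford stacks of finite presentation over a scheme $T$, with $\mathcal C$ proper and flat. Then $\mathrm{Hom}_T(\mathcal C,\mathcal Y)$ is algebraic, quasi-separated and locally of finite presentation [HR]. Representable maps and isomorphisms form open substacks. Suppose that $\mathcal C$ has, fppf locally on $T$, a finite flat cover by an algebraic space, and let $Y$ be the coarse space of $\mathcal Y$. Then $\mathrm{Hom}_T(\mathcal C,\mathcal Y)\to\mathrm{Hom}_T(\mathcal C,Y)$ is of finite type [Ol1].

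(F2) Proper reduced curves form an algebraic stack locally of finite type. Those with bounded arithmetic genus and boundedly many irreducible components lie in a substack of finite type [Smy, Appendix B].

(F3) Let $p_0,\dots,p_m$ be distinct points of a smooth connected projective curve, and $G$ a finite group of invertible order. Any $G$-torsors on the punctured henselian discs at $p_1,\dots,p_m$ come from a $G$-torsor on the complement of $p_0,\dots,p_m$ [SGA1, XIII.2.12].

**1.2.1. Lemma.** *The stack $\mathfrak U_S$ is algebraic, quasi-separated and locally of finite type.*

Markings of order $r$ are parameterized by the relative rigidified inertia stack of $\mathcal C/T$, a proper Deligne–Mumford stack over $T$ [AGV, §3]. So we may ignore the markings. The diagonal is representable by (F1).

For a finite group $G$, let $\mathfrak C_G$ be the stack of pairs $(D,E)$ as follows. The curve $D$ is proper and reduced, with a generically free $G$-action and nodal quotient. The closed subscheme $E$ is $G$-stable, étale over the base, and contained in the smooth locus. By (F2), $\mathfrak C_G$ is algebraic and locally of finite type. Replacing $[D/G]$ by its coarse space near $E$ gives an orbicurve $\mathcal C$, and so a morphism $\mathfrak C_G\to\mathfrak U_\emptyset$.

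This morphism is smooth. Given an infinitesimal deformation of $\mathcal C$, we lift the divisor $E/G$ and take roots along it. This deforms $[D/G]$, and the étale cover $D\to[D/G]$ lifts uniquely.

To see that these morphisms are jointly surjective, let $\mathcal C$ be a geometric point, and $G$ the product of its non-trivial stabilizers $H_x$. The inclusion $H_x\subset G$ defines a $G$-torsor over the henselization of $\mathcal C$ at each stacky or singular point $x$. Choose one further general point on each irreducible component. By (F3), the local torsors patch to a $G$-torsor away from the chosen points. It extends over these points after a root construction of the order of its monodromy there. Every stabilizer injects into $G$, so the total space is a curve $D$ as required.

Finally, $D\to\mathcal C$ is finite and flat. By (F1), $\mathrm{Isom}(\mathcal C,\mathcal C')\to\mathrm{Isom}(C,C')$ is therefore of finite type, which gives quasi-separatedness. ∎

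**1.2.2. Lemma.** *Let $\mathcal C$ be a geometric point of $\mathfrak N_S$.*

*(a) Over an unmarked smooth point of $C$ we have $\mathcal C=C$. Over an unmarked node, $\mathcal C$ has a balanced twisted node. A marking that is alone at a smooth point of $C$ is standard.*

*(b) A versal deformation ring of $\mathfrak N_S$ at $\mathcal C$ has the form $\overline B[[t_e,u_j]]$, where $\overline B$ is reduced and the $t_e$ are the smoothing parameters of the unmarked twisted nodes. Among orbicurves satisfying (a), smoothability depends only on the germs at the non-standard markings.*

For (a), choose a smoothing over a discrete valuation ring with uniformizer $\varpi$. The strict henselization of the total space at the given point is $[\operatorname{Spec}A/H]$. The ring $A$ is normal, because the special fiber is reduced and the generic fiber is smooth. The action is free away from the closed point and the markings.

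At an unmarked smooth point, purity of the branch locus gives $H=1$. With one marking, Abhyankar's lemma shows that $A$ is a Kummer extension along the section. At an unmarked node $xy=\varpi^a$, the connected covers of the punctured spectrum with group of invertible order are $uv=\varpi^{a/r}$, with $x=u^r$ and $y=v^r$. This proves (a).

For (b), the sheaves $\mathcal Ext^j(L_{\mathcal C},\mathcal O)$ with $j\geq1$ have finite support, and $\mathcal C$ has no coherent cohomology above degree 1. So the map from global to local $\mathrm{Ext}^j(L_{\mathcal C},\mathcal O)$ is surjective for $j=1$ and bijective for $j=2$. Since markings are local data, the deformation functor of $\mathcal C$ in $\mathfrak U_S$ is smooth over the product of those of its germs.

A versal ring of $\mathfrak U_S$ is therefore $B[[t_e,u_j]]$, where $B$ is versal for the marked germs. A germ with a single standard marking is rigid. Membership in $\mathfrak N_S^\circ$ can be read from the deformed germs: it means that all $t_e$ are non-zero and that the image in $\operatorname{Spec}B$ lies in a certain open set $O$. Thus $\mathcal C$ is smoothable exactly when $O\neq\emptyset$, and $\overline B$ is the ring of the reduced closure of $O$. ∎

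**1.2.3. Lemma.** *The open substack of $\mathfrak N_S$ where all stabilizers have order at most $N$ is of finite type over $\mathfrak M_S$.*

Let $C$ vary in a bounded family. By lemma 1.2.2(a), the number of stacky points is bounded. Hence so are the group $G$, the number of points of $E/G$ and the number of components of $D$ in the proof of lemma 1.2.1.

As the chart is smooth and $\mathcal C$ is smoothable, $D$ deforms to a smooth $G$-cover of a smoothing of $C$, branched only at the markings and at $E/G$. The Riemann–Hurwitz formula bounds $\chi(\mathcal O_D)$. Now apply (F2), noting that the markings have order at most $N$. ∎

### 1.3. Proof of theorem 1.1.4

Representability of $f$ bounds the stabilizers of $\mathcal C$. By (F1) and lemma 1.2.3, $\mathfrak K_S$ is algebraic and $p$ is of finite type.

The morphism $\mathcal C\to C\times\mathcal V$ is representable, proper and quasi-finite, hence finite. An infinitesimal automorphism relative to $p$ is thus a derivation of $\mathcal O_{\mathcal C}$ over $C\times\mathcal V$. It vanishes on the dense open set where $\mathcal C=C$, and so everywhere, as $\mathcal C$ is reduced. Therefore $p$ is of Deligne–Mumford type.

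**1.3.1. Uniqueness of limits.** Let $R$ be a complete discrete valuation ring, with uniformizer $\varpi$ and fraction field $K$. Take a point $(C,s_i,C\to V)$ over $R$ and a lift $\mathcal C_K\to\mathcal V$.

A flat $R$-algebra with reduced special fiber is integrally closed in its generic fiber. Hence any extension $\mathcal C$ is the normalization of $C\times\mathcal V$ in $\mathcal C_K$, and isomorphisms over $K$ extend uniquely.

**1.3.2. Existence of limits.** Let $\eta$ be a generic point of the special fiber of $C$. The strict henselization of $\mathcal O_{C,\eta}$ is a discrete valuation ring with uniformizer $\varpi$. Near its image, write $\mathcal V=[Y/\Gamma]$. The given map defines a $\Gamma$-torsor over the fraction field, which becomes trivial when we adjoin $\varpi^{1/|\Gamma|}$. The map then extends over $\eta$, because $Y\to Y/\Gamma$ is finite. We make this base change for all $\eta$.

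Define $\mathcal C$ as the normalization of $C\times\mathcal V$ in $\mathcal C_K$. It is flat over $R$. It is finite over $C\times_V\mathcal V$, since $R$ is excellent and $\mathcal C_K$ is reduced. Its coarse space is finite over $C$ with the same generic fiber, so it equals $C$. By 1.3.1, $\mathcal C=C$ near each $\eta$.

It remains to exclude embedded points in the special fiber. Let $a$ be a function on an étale chart which is nilpotent modulo $\varpi$. Then $a/\varpi$ is regular in codimension one. It is therefore regular on the normalization of the chart, and so integral over the chart. It is also regular on the generic fiber, so it lies in $\mathcal O_{\mathcal C}$. Hence the special fiber is reduced.

The markings are parameterized by a proper stack, so they extend uniquely after a finite base change. The result is smoothable because $\mathfrak N_S$ is closed. Thus $p$ is proper.

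**1.3.3. The two special cases.** Balanced twisted curves form a smooth open substack of $\mathfrak U_S$, in which $\mathfrak N^\circ_S$ is dense [Ol2]. By lemma 1.2.2(a), it is the part of $\mathfrak N_S$ with distinct smooth markings. This settles the case of weights 1.

If $\mathcal V=V$, then $\mathcal C=C$. The stack $\mathfrak M_S$ is reduced, and smooth curves with distinct markings are dense in it, so $p$ is an isomorphism. ∎

## §2. Virtual fundamental classes

From now on every connected component of a curve is required to carry a marking. All our stacks then have affine stabilizers.

### 2.1. Construction

The morphism $\mathfrak K_S\to\mathfrak N_S$ is of Deligne–Mumford type. The complex $R\pi_*f^*T_{\mathcal V}$ is perfect of amplitude $[0,1]$, since $\pi$ is flat, proper and tame of relative dimension one. By the projection formula, the differential $f^*\Omega_{\mathcal V}\to\pi^*L_{\mathfrak K_S/\mathfrak N_S}$ corresponds to a morphism
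$$(R\pi_*f^*T_{\mathcal V})^\vee\to L_{\mathfrak K_S/\mathfrak N_S}.$$
This is the usual perfect obstruction theory for maps with fixed source ([BF, §6], [AGV, §4.5]). In this form it needs no Gorenstein hypothesis.

For fixed $\chi(\mathcal O_C)$, the stack $\mathfrak N_S$ has pure dimension $|S|-3\chi(\mathcal O_C)$. We define $[\mathfrak K_S]^{\mathrm{virt}}$ as the virtual pull-back of $[\mathfrak N_S]$. Its restriction is the virtual class of $\overline{\mathcal M}_{g,\mathcal A}(\mathcal V,\beta)$.

### 2.2. Basic properties

For a further set $L$ of labels, let $\mathfrak M_{S|L}\subset\mathfrak M_{S\sqcup L}$ be the open substack where each marking in $L$ is alone at a smooth point. Define $\mathfrak N_{S|L}$ and $\mathfrak K_{S|L}$ accordingly. Put $L^+=L\sqcup\{\bullet,\circ\}$. Let $\mathrm{gl}\colon\mathfrak M_{S|L^+}\to\mathfrak M_{S|L}$ glue the two new markings, and let $\delta=(\mathrm{id},\iota)\colon\mathcal I\to\mathcal I^2$. Both are l.c.i. morphisms.

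**2.2.1. Theorem.** *The virtual classes have the following properties, numbered as in [BM, 4.1].*

1. *Class zero. For connected curves and $\beta=0$, the morphism $\mathfrak K_S\to\mathfrak N_S$ is smooth. The virtual class is the top Chern class of the vector bundle $R^1\pi_*f^*T_{\mathcal V}$.*
2. *Forgetting a marking. Adding a marking $*$ of order 1 gives the universal orbicurve over $\mathfrak K_S$. Its virtual class is the flat pull-back of $[\mathfrak K_S]^{\mathrm{virt}}$.*
3. *Combining markings. Where $s_i$ is a smooth point, the restriction of the class in (2) to the divisor $s_*=s_i$ pushes forward to $[\mathfrak K_S]^{\mathrm{virt}}$.*
4. *Gluing. Virtual classes are multiplicative under disjoint union, and*
$$\mathrm{gl}^![\mathfrak K_{S|L}]^{\mathrm{virt}}=r\,\delta^![\mathfrak K_{S|L^+}]^{\mathrm{virt}}.$$
5. *Weights one. On $\overline{\mathcal M}_{g,S}(\mathcal V,\beta)$ we obtain the class of [AGV].*

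(1) Write $\mathcal V=[Y/\Gamma]$ étale locally on $V$, with $Y$ affine. A map of class zero is a $\Gamma$-torsor over $\mathcal C$ with an equivariant map to $Y$. The torsor has reduced fibers over the base, so its Stein factorization is étale. Locally it therefore reduces to a torsor $D$ with connected fibers under a subgroup $H\subset\Gamma$. We call $H$ the *monodromy group*.

The map $D\to Y$ is then just a point of $Y^H$. Torsors deform uniquely and $Y^H$ is smooth, so $\mathfrak K_S$ is étale locally $\mathfrak N_S\times Y^H$. The obstruction sheaf $(R^1\pi_*\mathcal O_D\otimes T_Y)^H$ is locally free, and (1) follows.

(2) The universal orbicurve is flat with reduced fibers. Its formation thus commutes with taking the reduced closure in definition 1.1.2. The obstruction theory does not involve the markings.

(3) As $\mathcal C\to C$ is birational on fibers, the class in (2) pushes forward to the flat pull-back to $C$. Now restrict to the section $s_i$.

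(4) Multiplicativity is clear. Let $\mathfrak D$ be the stack of smoothable orbicurves with a chosen unmarked twisted node and an ordering of its branches. By lemma 1.2.2(b), it is reduced and locally cut out in $\mathfrak N_{S|L}$ by a non-zero-divisor $t$. The smoothing parameter of the coarse node is $t^r$. Hence $\mathrm{gl}^![\mathfrak N_{S|L}]=r[\mathfrak D]$.

By the same lemma, an orbicurve is smoothable if and only if its normalization at this node is. So $\mathfrak D$ is the étale gerbe over $\mathfrak N_{S|L^+}$ of band-inverting isomorphisms $\Sigma_\bullet\cong\Sigma_\circ$, taken where the two orders agree. The glued orbicurve is a push-out, so
$$\mathfrak K_{S|L}\times_{\mathfrak N_{S|L}}\mathfrak D=\mathfrak K_{S|L^+}\times_{\mathcal I^2}\mathcal I.$$
By the normalization sequence, the two obstruction theories differ by the invariant part of $f^*T_{\mathcal V}$ at the node, which is $\mathrm{ev}^*T_{\mathcal I}$. The push-out property and this compatibility are proved in [AGV, §5.2–5.3 and Appendix A], by arguments that involve only the node. Functoriality of virtual pull-backs gives (4).

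(5) This follows from 1.3.3, since the obstruction theories agree. ∎

### 2.3. Gromov–Witten classes

Fix insertions $\gamma_i$, $i\in S$, and put $\psi_i=c_1(s_i^*\omega_C)$. To remember the evaluation maps at $L$, let
$$\mathfrak X_{S|L}=\mathfrak M_{S|L}(V)\times_{V^L}\mathcal I^L.$$
By theorem 1.1.4, the induced morphism $p\colon\mathfrak K_{S|L}\to\mathfrak X_{S|L}$ is proper. Define
$$\Omega_{S|L}=p_*\Big(\prod_{i\in S}\mathrm{ev}_i^*\gamma_i(\psi_i)\cap[\mathfrak K_{S|L}]^{\mathrm{virt}}\Big)\in A_*(\mathfrak X_{S|L}).$$
By property (4), these classes are multiplicative under disjoint union and satisfy
$$\mathrm{gl}^!\,\Omega_{S|L}=q_*\big(r\,\delta^!\,\Omega_{S|L^+}\big),\tag{2.1}$$
where $q$ forgets the point of $\mathcal I$ at the node. We call these two facts the *splitting rules*.

The *weighted Gromov–Witten class* $\Omega_{g,\mathcal A,\beta}$ is the restriction of $\Omega_{S|\emptyset}$ to $\overline{\mathcal M}_{g,\mathcal A}(V,\beta)$. Its degree is the invariant $\langle\gamma_i:i\in S\rangle_{g,\mathcal A,\beta}$.

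## §3. Behavior under weight changes

### 3.1. Statement of the formula

There are two local models, one for smooth points and one for nodes.

For $|J|\geq2$, let $\mathfrak P_J\subset\mathfrak M_{J|\{\infty\}}$ be the open substack of smooth rational curves. Then $\mathfrak P_J=[U_J/\mathbb G_m]$, where $U_J$ is $\mathbb A^J$ modulo translations. All $\psi_i$, $i\in J$, restrict to the same class $z$. In class zero, the stack $\mathfrak X_{J|\{\infty\}}$ restricts to $\mathfrak P_J\times\mathcal I$, whose Chow group is $A^*(\mathcal I)[z]$. We define the *tail term* $\theta_J$ by
$$P_J=r\,\iota^*\,\Omega_{J|\{\infty\}}\big|_{\mathfrak P_J\times\mathcal I},\qquad\theta_J=\big[(-z)^{1-|J|}P_J\big]_+,\tag{3.1}$$
where $[\ ]_+$ discards negative powers of $z$. For a single label, put $\theta_{\{i\}}=\gamma_i$.

For $J\neq\emptyset$, let $\mathfrak Q_J\subset\mathfrak M_{J|\{1,2\}}$ be the open substack of connected genus zero curves in which every component contains one of the markings $1,2$. The complement of these two points is a conic $xy=t$. Hence
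$$\mathfrak Q_J=[Q_J/\mathbb G_m^2],\qquad Q_J=\{(x_i,y_i)_{i\in J}: x_iy_i\text{ is independent of }i\}.$$
In 3.5 we use maps of class zero over $\mathfrak Q_J$ to define an *edge term*
$$\nu_J\in A_*(\mathcal I\times_V\mathcal I)[z_1,z_2].$$
It is symmetric under exchange of the two sides. Both $\theta_J$ and $\nu_J$ depend only on the $\gamma_i$ with $i\in J$.

**3.1.1. Definition.** An *$\mathcal A$-graph* is a connected stable graph $\tau$ of genus $g$ and class $\beta$, whose tails and edges are labelled bijectively by the blocks of a partition of $S$, such that

1. $\mathcal A(J)\le1$ if $J$ labels a tail, and $\mathcal A(J)=0$ if $J$ labels an edge;
2. no edge cuts off a subgraph of genus zero, class zero and total weight at most 1.

Stability is meant in the unweighted sense. A vertex $v$ has genus $g_v$, class $\beta_v$ and set of flags $F_v$.

**3.1.2. Theorem.** *In $A_*(\overline{\mathcal M}_{g,\mathcal A}(V,\beta))$ we have*
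$$\Omega_{g,\mathcal A,\beta}=\sum_\tau\frac1{|\mathrm{Aut}\,\tau|}\,\rho_{\tau*}\Big(\prod_{\text{tails }J}\theta_J\prod_{\text{edges }J}\nu_J\cap\prod_v[\overline{\mathcal M}_{g_v,F_v}(\mathcal V,\beta_v)]^{\mathrm{virt}}\Big),$$
*where $\tau$ runs over the $\mathcal A$-graphs.*

The term $\nu_J$ is inserted by refined intersection over the smooth stack $\mathcal I^2$, with $z_1,z_2$ the cotangent classes of the two flags. The result is supported where these flags have the same image in $V$. The morphism $\rho_\tau$ passes to coarse spaces, glues along the edges, and reduces the weights of the tails to $\mathcal A(J)$. It places the markings in $J$ at the image of the corresponding point or node.

For positive weights there are no edges, and taking degrees gives (0.1).

### 3.2. A formula without stability

We will prove a stronger identity on all of $\mathfrak X_{S|L}$.

An *expansion* is a surjective morphism $\phi\colon C^+\to C$ of nodal curves with $R\phi_*\mathcal O=\mathcal O$. It contracts trees of rational curves, and it deforms uniquely with $C^+$. A map $C^+\to V$ of degree zero on the contracted components factors uniquely through $C$.

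Let $\lambda$ be a partition of $S$ in which each block is declared a tail or an edge. Let $\mathfrak G_\lambda$ be the stack of the following data:

- an expansion $C^+\to C$;
- distinct smooth points $y_J\in C^+$, indexed by the tails, which make $C^+\to C$ a stable map;
- distinct nodes $y_J\in C^+$ with ordered branches, indexed by the edges, none of which cuts off a subcurve contracted in $C$;
- distinct smooth points of $C$ indexed by $L$, away from the images of the $y_J$.

The condition on cutting off is open and closed. It implies that the labelled nodes map to nodes of $C$. There are two morphisms
$$\mathfrak M_{S|L}\xleftarrow{\ a\ }\mathfrak G_\lambda\xrightarrow{\ b\ }\mathfrak M_{\emptyset|L'}.$$
The morphism $a$ keeps $C$ and puts $s_i$, $i\in J$, at the image of $y_J$. It is proper and representable: stable expansions are obtained by repeatedly taking the universal curve and applying Knudsen's stabilization [Knu], and the choice of nodes is finite.

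The morphism $b$ cuts $C^+$ at the labelled nodes, so $L'$ consists of $L$, the tails, and two labels for each edge. It is étale, because expansions deform uniquely.

Pull back $\Omega_{\emptyset|L'}$ along $b$, and restrict to maps of degree zero on the components contracted in $C$. Insert $\theta_J$ at each tail and $\nu_J/2$ at each edge. The map now descends to $C$, so we can push forward along $a$. Call the result $\Omega^\lambda_{S|L}\in A_*(\mathfrak X_{S|L})$.

**3.2.1. Theorem.** *For all $S$ and $L$,*
$$\Omega_{S|L}=\sum_\lambda\Omega^\lambda_{S|L}.\tag{3.2}$$

This implies theorem 3.1.2. If $C\to V$ is $\mathcal A$-stable, then $C^+\to V$, marked by the tails, is stable in the usual sense, and $C$ is its reduction to the weights $\mathcal A(J)$. Conversely, such a reduction is a stable expansion. It contracts one side of a separating node exactly when that side has genus zero, class zero and weight at most 1.

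So over the $\mathcal A$-stable locus, the étale morphism $b$ identifies our data with stable maps indexed by $\mathcal A$-graphs with oriented edges. Summing over orientations, with the factors $1/2$, gives the factor $1/|\mathrm{Aut}\,\tau|$.

**3.2.2. Lemma.** *The right-hand side of (3.2) satisfies the splitting rules.*

On a disjoint union each block lies on one side, which gives multiplicativity. By stability, $C^+\to C$ is an isomorphism near every unmarked node of $C$, and such a node is not labelled. The pull-back of $\mathrm{gl}$ along $a$ is therefore the stack $\mathfrak G_\lambda$ for $L^+$. It is also open in the pull-back of $\mathrm{gl}$ along $b$. Hence (2.1) for $\Omega_{\emptyset|L'}$ implies (2.1) for $\Omega^\lambda_{S|L}$. ∎

### 3.3. Deformation to the normal cone

Let $\mathfrak W\subset\mathfrak M_{S|L}$ be open and $I\subset S$. Let $Z\subset\mathfrak W$ be a closed substack of one of two kinds:

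(a) $|I|\geq2$, all markings are smooth on $\mathfrak W$, and $Z$ is the locus where those in $I$ coincide;

(b) $I\neq\emptyset$, and $Z$ is the locus where all markings in $I$ lie at one node.

Assume that no other marking meets the common point over $Z$.

Let $\mathfrak B$ be the blow-up of $\mathfrak W\times\mathbb P^1$ along $Z\times0$, with projection $\rho\colon\mathfrak B\to\mathfrak W$. Its fiber over $0$ is the sum of two Cartier divisors: the exceptional divisor $\mathfrak E$, and $\mathfrak B_0=\mathrm{Bl}_Z\mathfrak W$. Pull the universal curve back to $\mathfrak B$, and blow it up along the common marking over $\mathfrak E$.

We describe the result in coordinates. Let $e$ be a local equation of $\mathfrak E$.

In case (a), take a coordinate $x$ centered at one marking in $I$. Its values $x_i$ at the others cut out $Z$, and $x_i=ex_i'$ on $\mathfrak B$. The blow-up of the ideal $(x,e)$ has two charts. One is a line with coordinate $x'=x/e$, containing the markings $x'=x_i'$. The other is a node $xe'=e$.

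In case (b), the curve is locally $xy=x_iy_i$. The coordinates $(x_i,y_i)$ of the markings cut out $Z$ and define a smooth map to $Q_I$. On $\mathfrak B$ we have $x_i=ex_i'$ and $y_i=ey_i'$. The blow-up of $(x,y,e)$ has three charts: the conic $x'y'=x_i'y_i'$, which contains the markings, and two nodes $xe'=e$ and $ye''=e$.

In both cases we obtain an expansion with lifted markings, and so a representable morphism
$$c\colon\mathfrak B\to\mathfrak M_{S|L}.$$
Let $c_0$ and $c_E$ be its restrictions to $\mathfrak B_0$ and $\mathfrak E$.

The divisor $\mathfrak E$ is the projective completion of a bundle of cones over $Z$, with fiber $U_I$ or $Q_I$. The charts show that $c_E$ is a smooth morphism to
$$\mathfrak M_{S\setminus I\,|\,L\sqcup\{\star\}}\times\mathfrak P_I\qquad\text{or}\qquad\mathfrak M_{S\setminus I\,|\,L\sqcup\{1,2\}}\times\mathfrak Q_I,\tag{3.3}$$
followed by gluing at one or two unmarked nodes. In case (b), this holds on the étale double cover that orders the branches, which is harmless with rational coefficients.

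In particular, $c_E$ is l.c.i. By the transitivity triangle, $L_c|_{\mathfrak E}$ is an extension of $L_{c_E}$ by the conormal line bundle of $\mathfrak E$. So $L_c$ is perfect of amplitude $[-1,0]$ near $\mathfrak E$. Away from $\mathfrak E$, the morphism $c$ is smooth. Hence $c$ and $c_0$ are l.c.i.

In case (a), $c_0$ is even étale. Indeed, it maps $\mathfrak B_0\cap\mathfrak E=Z\times\mathbb P(U_I)$ isomorphically onto an open part of the first stack in (3.3), and $e$ is the smoothing parameter of the new node.

**3.3.1. Lemma.** *For every $\alpha\in A_*(\mathfrak X_{S|L})$,*
$$\alpha|_{\mathfrak W}=\rho_*c_0^!\,\alpha+\rho_*c_E^!\,\alpha,$$
*where the pull-backs are restricted to maps of degree zero on the inserted components.*

The open part of $\mathfrak X_{S|L}\times_c\mathfrak B$ defined by this degree condition equals $\mathfrak X_{S|L}\times_\rho\mathfrak B$. It is projective over $\mathfrak X_{S|L}|_{\mathfrak W}$. Intersect $c^!\alpha$ with the linearly equivalent divisors $\mathfrak W\times\infty$ and $\mathfrak B_0+\mathfrak E$, and push forward. ∎

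We now prove theorem 3.2.1 by induction on $|S|$, for all $L$ at once. For $S=\emptyset$ there is nothing to prove. Assume that the theorem holds, and that the edge terms are defined, for all proper subsets of $S$.

### 3.4. Collisions at smooth points

Let $\Delta$ be a simplicial complex with vertex set $S$. Let $\mathfrak W_\Delta$ be the open substack where all markings are smooth and those at any one point form a face of $\Delta$. Over $\mathfrak W_\Delta$, the stack $\mathfrak G_\lambda$ is empty unless all blocks of $\lambda$ are tails and belong to $\Delta$.

If $\Delta$ consists of vertices only, then $C^+=C$ and (3.2) holds by definition. Suppose that (3.2) holds on $\mathfrak W_\Delta$, and let $\Delta'=\Delta\cup\{I\}$ have one more face. We apply lemma 3.3.1, case (a), to $\Omega_{S|L}$ on $\mathfrak W_{\Delta'}$.

*The term from $\mathfrak B_0$.* The morphism $c_0$ maps to $\mathfrak W_\Delta$, where (3.2) is known. If all blocks of $\lambda$ lie in $\Delta$, composition of expansions gives a morphism
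$$\mathfrak G_\lambda\times_{c_0}\mathfrak B_0\to\mathfrak G_\lambda|_{\mathfrak W_{\Delta'}}.$$
It is étale, since both sides are étale over $\mathfrak M_{\emptyset|L'}$.

It is also an equivalence on geometric points. Over $Z$, the set $I$ is a union of at least two blocks, which lie on a contracted tree. Keeping only the component of that tree adjacent to $C$ gives the unique factorization through a point of $\mathfrak B_0$. So the morphism is an isomorphism, and $\rho_*c_0^!\Omega^\lambda_{S|L}=\Omega^\lambda_{S|L}$ on $\mathfrak W_{\Delta'}$.

*The term from $\mathfrak E$.* Let $T$ be the tangent line at the common point $\star$. Then
$$\mathfrak E=\mathbb P(U_I\otimes T\oplus\mathcal O)=\mathbb P(U_I\oplus T^\vee).$$
Let $\xi=c_1(\mathcal O(1))$ for the second description. The coordinate $x'=x/e$ shows that the inserted affine line is the total space of $T(-\mathfrak E)=\mathcal O(1)$. So $z$ pulls back to $-\xi$.

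By (3.3) and the splitting rules, $c_E^!\Omega_{S|L}$ is obtained by pulling back $\Omega_{S\setminus I|L\sqcup\{\star\}}$ and inserting $P_I(-\xi)$ at $\star$. Push-forward to $Z$ sends $\xi^{|I|-1+j}$ to $(-\psi_\star)^j$ for $j\geq0$, and lower powers to zero. It therefore sends $P_I(-\xi)$ to $\theta_I(\psi_\star)$.

Now apply (3.2) for $S\setminus I$. No other marking meets $\star$, so we obtain exactly the sum of the $\Omega^\lambda_{S|L}$ in which $I$ is a block.

Adding the two terms proves (3.2) on $\mathfrak W_{\Delta'}$. Hence (3.2) holds wherever all markings are smooth.

### 3.5. Collisions with nodes

Let $\Delta$ now be any family of subsets of $S$ that contains $\emptyset$ and is closed under taking subsets. Let $\mathfrak W^\Delta$ be the open substack where the set of markings at each node belongs to $\Delta$. The case $\Delta=\{\emptyset\}$ was treated in 3.4.

Suppose that (3.2) holds on $\mathfrak W^\Delta$, and enlarge $\Delta$ to $\Delta'=\Delta\cup\{I\}$. Apply lemma 3.3.1, case (b), to both sides of (3.2) on $\mathfrak W^{\Delta'}$. The terms from $\mathfrak B_0$ agree, because $c_0$ maps to $\mathfrak W^\Delta$.

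Both sides satisfy the splitting rules. So the terms from $\mathfrak E$ agree provided that (3.2) holds on the two factors in (3.3), the second taken in class zero. For the first factor this is the induction hypothesis. For $\mathfrak Q_I$ it is also the induction hypothesis, unless $I=S$.

This proves (3.2) away from the locus where all markings lie at one node. The only term involving $\nu_S$ comes from the partition $\lambda_0$ consisting of the single edge $S$, and it is supported on that locus. It remains to choose $\nu_S$ so that (3.2) holds on $\mathfrak Q_S$ in class zero. The step $I=S$ then goes through for every $L$.

On $\mathfrak Q_S\times(\mathcal I\times_V\mathcal I)$, consider
$$\Theta=\Omega_{S|\{1,2\}}-\sum_{\lambda\neq\lambda_0}\Omega^\lambda_{S|\{1,2\}}.$$
We have shown that $\Theta$ vanishes away from the vertex $B\mathbb G_m^2$ of the cone. By excision, it is the push-forward of a class
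$$\Theta_0\in A_*\big(B\mathbb G_m^2\times(\mathcal I\times_V\mathcal I)\big)=A_*(\mathcal I\times_V\mathcal I)[z_1,z_2].$$
Let $j$ be the embedding of $Q_S$ in $(\mathbb A^2)^S$. Then $j_*\Theta=(z_1z_2)^{|S|}\Theta_0$. So $\Theta_0$ is unique, and in particular symmetric. Define
$$\nu_S=r_1r_2\,(\iota\times\iota)^*\,\frac{j_*\Theta}{(z_1z_2)^{|S|}}.\tag{3.4}$$

Over $\mathfrak Q_S$, the stack $\mathfrak G_{\lambda_0}$ consists of two copies of the vertex, and the cut curve is a pair of two-pointed lines. Twisted maps of class zero over a fixed two-pointed line are unobstructed, since the associated covers are rational. They are parameterized by the inertia stack of $\mathcal V$, which has degree $1/r$ over $\mathcal I$.

Each line thus contributes $r^{-1}\delta_*[\mathcal I]$. Inserting $\nu_S/2$ on both copies gives $\Omega^{\lambda_0}_{S|\{1,2\}}=\Theta$. This completes the proof of theorems 3.2.1 and 3.1.2. ∎

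## §4. The tail terms and their consequences

### 4.1. A degree bound

For a vector bundle $E$ on a connected smoothable orbicurve with coarse genus $g$,
$$\chi(E)=(1-g)\operatorname{rk}E+\deg E-\sum_i\operatorname{age}_i(E).\tag{4.1}$$
Indeed, $E$ extends to a smoothing over a complete discrete valuation ring, because the obstructions lie in $H^2=0$. All terms are constant in this family. On the generic fiber, (4.1) is Riemann–Roch for twisted curves [AGV, Theorem 7.2.1].

Let $\mathcal T_J$ be the stack of maps of class zero over $\mathfrak P_J$, and consider one of its connected components. Let $H$ be the monodromy group, $h_i$ the monodromies at $i\in J$, and $h^{-1}$ the monodromy at $\infty$. Let $T$ be the tangent space of $\mathcal V$ at the image. By (4.1), the obstruction bundle has rank
$$\ell=\sum_{i\in J}\operatorname{age}(h_i)-\operatorname{age}(h)-\dim(T^h/T^H).\tag{4.2}$$

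**4.1.1. Proposition.** *If the $\gamma_i$ do not involve $z$, the contribution of this component to $P_J$ has degree at most $\ell$ in $z$. In particular, it contributes nothing to $\theta_J$ when $\ell<|J|-1$.*

The evaluation maps send the component into a closed substack $Y\subset\mathcal I^{J\sqcup\{\infty\}}$ of dimension at most $\dim T^H$. The push-forward of the virtual class to $\mathfrak P_J\times Y$ has the form $\sum z^m\alpha_m$, with $\dim\alpha_m=\dim T^H-\ell+m$. Thus $\alpha_m=0$ for $m>\ell$. ∎

Suppose that $\mathcal V=V$ and all $\gamma_i=1$. Then $\theta_J=0$ for $|J|\geq2$. Inductively also $\nu_J=0$, since the class $\Theta$ has dimension $\dim V+|J|-1$, while $B\mathbb G_m^2\times V$ has dimension $\dim V-2$. Theorem 3.1.2 then says that our virtual class is the push-forward of the unweighted one. This is the definition used in [BM], and completes the proof of theorem 0.3.1(a).

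### 4.2. Commuting monodromies

Let $\mathcal V_J$ be the stack of points of $\mathcal V$ with commuting automorphisms $(h_i)_{i\in J}$. The $h_i$ and their product define morphisms $e_i,e\colon\mathcal V_J\to\mathcal I$.

The pull-back of $T_{\mathcal V}$ splits into joint eigenbundles. Let $x$ be a Chern root of a summand on which $h_i$ acts by $\zeta^{a_i}$, with $0\le a_i<1$. Put $a(x)=\sum_{i\in J}a_i$.

**4.2.1. Proposition.** *The components with abelian monodromy group contribute to $\theta_J$ the class*
$$\Big[(-z)^{1-|J|}\;r\,e_*\Big(\prod_{i\in J}e_i^*\gamma_i(z)\,\prod_x\ \prod_{\substack{0<b<a(x)\\ b\equiv a(x)\bmod1}}(x+bz)\Big)\Big]_+.$$
*If all stabilizers of $\mathcal V$ are abelian, this is $\theta_J$.*

Fix a component of $\mathcal V_J$. Let $r_i$ be the order of $h_i$, and write $H=M/M_0$ with $M=\prod\mu_{r_i}$. Identify $U_J$ with the configurations $(s_i)$ in the $u$-line with one chosen marking at $0$.

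The equations $w_i^{r_i}=u-s_i$ define a finite flat $M$-cover of $U_J\times\mathbb A^1$. Its fibers over $U_J$ are generically étale over the line, hence reduced. Divide by $M_0$, and compactify by normalization over $u=\infty$. We obtain a family of reduced $H$-covers $D\to\mathbb P^1$, smooth at infinity, and representable maps
$$[D/H]\to BH\to\mathcal V$$
over $U_J\times\mathcal V_J$. The construction is equivariant for a finite cover of $\mathbb G_m$, which suffices with rational coefficients.

When the $s_i$ are distinct, every tame abelian cover of the orbifold affine line is induced from this $M$-cover. By the local description in the proof of 2.2.1(1), our family then identifies $\mathcal V_J$ with the abelian part of the fiber of $\mathcal T_J$.

The standard markings over this dense open set extend after a proper birational modification of the base: take the closure in the stack of markings. The modified base maps properly and birationally to the abelian part of $\mathcal T_J\times_{\mathfrak P_J}U_J$. On coarse spaces, $\mathrm{ev}_i=e_i$ and $\iota\circ\mathrm{ev}_\infty=e$. By the projection formula, it suffices to compute the top Chern class of the obstruction bundle on $U_J\times\mathcal V_J$.

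Consider an eigenbundle with exponents $a_i$ and sum $a$. The functions on $D$ with this character are generated over $\mathbb A^1$ by
$$\sigma=\prod w_i^{r_ia_i}=\prod(u-s_i)^{a_i},$$
and near $\infty$ by $u^{-\lceil a\rceil}\sigma$. So the corresponding part of $H^1(\mathcal O_D)$ has the basis $u^{-m}\sigma$, $0<m<\lceil a\rceil$. The element $u^{-m}\sigma$ is homogeneous of degree $b=a-m$, and spans a line bundle with first Chern class $bz$. Tensoring with the eigenbundle gives the stated product. ∎

For $\mathcal V=V$ the product over $b$ is empty, and (0.1) becomes the descendant formula of [AG].

### 4.3. Dependence of primary invariants on the weights

We prove theorem 0.3.1(d). The generic stabilizer is trivial, so all stabilizers act faithfully on tangent spaces.

Suppose that every non-trivial stabilizer is generated by a reflection of order two. Then (4.2) gives $\ell\le(|J|-1)/2<|J|-1$ whenever $|J|\geq2$. By proposition 4.1.1, only the partition into singletons contributes to (0.1).

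Suppose now that the condition fails. Take all $\gamma_i$, $i\in J$, equal to $1\in A^0(\mathcal I)$. We claim that for $|J|=2$ or $|J|=3$, the term $\theta_J$ is non-zero and its leading coefficient in $z$ is a non-zero effective cycle.

*First case: all elements of stabilizers have order at most two.* The stabilizers are abelian. Some element $h$ has the eigenvalue $-1$ at least twice, since a product of two distinct commuting reflections does. The triple $(h,h,h)$ has $\ell\geq2$. For $|J|=3$ the claim follows from proposition 4.2.1, because all the numbers $b$ are positive.

*Second case: some element has order at least three.* A suitable power $h$ has an eigenvalue $\zeta^a$ with $1/2<a<1$. The pair $(h,h)$ then has $\ell\geq1$. We take $|J|=2$ and show that every component contributes a non-zero effective coefficient of $z^\ell$, so that no cancellation occurs.

Here $U_J=\mathbb A^1$. The stack $\mathfrak N_{J|\{\infty\}}\times_{\mathfrak M_{J|\{\infty\}}}U_J$ is reduced and one-dimensional, and each of its components dominates $U_J$. It is therefore flat and locally quasi-finite over $U_J$. So we may compute $P_J$ on the fiber of $\mathcal T_J$ over $0$, which is quasi-finite over $V$.

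At a point of this fiber, the cover $D\to\mathbb P^1$ is equivariant for a finite cover of $\mathbb G_m$. It is étale away from $0$ and $\infty$, and normal over $\infty$. Homogeneous functions of degree at most zero thus extend over $\infty$. By the Čech complex, $H^1(\mathcal O_D)$ lives in positive degrees. The top Chern class of the obstruction bundle is again a product of $\ell$ factors $x+bz$ with $b>0$. This proves the claim.

Write $\theta_J=cz^m+(\text{lower terms})$ and $n=|J|$. Take $g=0$ and $\beta=0$, and add $m+2$ markings of weight 1. At one of them insert a class $\alpha$, and at the others the unit $\mathbf 1$ of the untwisted sector. By (0.1), the invariants with weights $1/n$ and $1/(n-1)$ on $J$ differ by
$$\langle\theta_J,\alpha,\mathbf 1,\dots,\mathbf 1\rangle_{0,0}=\langle c,\alpha,\mathbf 1\rangle_{0,0}=\int_{\mathcal I}r^{-1}c\cdot\iota^*\alpha.$$
The first equality is the string equation [AGV, §8.3]. The integral is positive when $\alpha$ is a suitable power of an ample class. ∎

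### 4.4. Potentials

Let $\beta\neq0$. Let $F^\epsilon_{g,\beta}(t)=\sum_n\langle t,\dots,t\rangle/n!$ be the potential with all weights equal to $\epsilon$, with the usual term for $n=0$. We write $\epsilon=0+$ for positive weights of sum at most 1. Let $\theta_n(t)$ be the tail term of $n$ copies of $t$. Summing (0.1) gives
$$F_{g,\beta}^{1/m}(t)=F^1_{g,\beta}\Big(\sum_{n=1}^m\frac{\theta_n(t)}{n!}\Big),\qquad F^{0+}_{g,\beta}(t)=F^1_{g,\beta}(\theta(t)),$$
where $\theta(t)=\sum_{n\geq1}\theta_n(t)/n!$. These substitutions are invertible, so each of these potentials determines the ordinary one.

**4.4.1. Corollary.** *Let $\mathcal V=[Y^m/S_m]$ for a smooth projective surface $Y$, and let $D$ be the unit of the transposition sector. In every genus,*
$$F^1_{g,\beta}(uD)=F^{0+}_{g,\beta}\big(2\sin(u/2)\,D\big).$$

Transpositions have age 1, and all fixed subspaces have even dimension. By (4.2), $\ell\geq n-1$ forces $T^H=T^h$ and $\operatorname{age}(h)\le1$. Hence $h$ is a transposition, $H=\langle h\rangle$, and $n=2j+1$ is odd. Proposition 4.2.1 gives
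$$\theta(xD)=\sum_{j\geq0}\Big(\frac12\cdot\frac32\cdots\frac{2j-1}2\Big)^2\frac{x^{2j+1}}{(2j+1)!}\,D=2\arcsin(x/2)\,D.\qquad∎$$

The next statement concerns ordinary invariants. Its proof uses that arbitrary monodromies may collide. It is similar in spirit to the description of disc counts in toric Calabi–Yau orbifolds by inverse mirror maps [CCLT].

**4.4.2. Corollary.** *Suppose that $\mathcal V$ has only finitely many stacky points, with arbitrary stabilizers. Suppose that $\beta\neq0$ is not a sum of two non-zero effective classes. Then $F^1_{0,\beta}(\theta(t))$ has bounded degree in the components of $t$ along the twisted sectors.*

We must bound the number of markings of order greater than 1 on a $(0+)$-stable map. There is only one non-contracted component, and there are no contracted tails. So $C=\mathbb P^1$.

Choose $m$ such that $E=T_{\mathcal V}\otimes\mathcal O_V(m)$ is generated by global sections away from the stacky points. The push-forward of $f^*E$ to $\mathbb P^1$ is a vector bundle generically generated by global sections. Hence $\chi(f^*E)\geq\operatorname{rk}E$. By (4.1), the sum of the ages at the markings is at most $c_1(E)\cdot\beta$. Each marking of order $r>1$ has age at least $1/r$, and $r$ is bounded. ∎

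### 4.5. Comments

We have not obtained closed formulas for the edge terms, or for tails with non-abelian monodromy and $\ell\geq|J|-1$. They are determined by (3.1) and (3.4).

The tail terms are already delicate for two markings. By 1.3.1, the limit of a three-point cover is given by the associated graded ring of its affine coordinate ring, filtered by pole order at infinity. The numbers $b$ in 4.3 therefore record the Weierstrass gaps of the cover along its fiber at infinity. For abelian covers, these gaps are the arithmetic progressions of proposition 4.2.1.
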